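\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{enumitem,cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rtype}{\mathcal{R}^\star_{\sf type}}
\newcommand{\RSW}{\mathcal{R}_{\sf SW}}

\begin{document}

\title{Distributed Computing of the Joint Type: \\ Sequential Coding without Time Stamps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlswede and Csisz\'ar showed that a decoder which already knows one of two correlated sources needs the full Slepian--Wolf rate from the other one merely to learn their joint type. This paper asks whether the Slepian--Wolf region remains optimal when all sources are encoded separately, and answers the question for every discrete memoryless source and any number of terminals: it is optimal if and only if the terminals split into two independent groups. For all other sources, an explicit single-letter region that is strictly larger is achievable, for the joint type and hence for every symmetric function. The codes describe the data with part of their time order removed and then convey only the relative alignment of the terminals. For sources with full support, the saving in sum rate is at most the secret-key capacity of the source, and this bound is attained to first order under weak dependence. In particular, the optimal sum rate for two terminals is $H(X|Y)+H(Y|X)+O(I(X;Y)^2)$.
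\end{abstract}

%-----------------------------------------------------------------------------
\section{Introduction}

Suppose that several weather stations each record one reading per hour, and that a statistician wants their contingency table at the end of the year: how often did each combination of readings occur? She has no interest in when it occurred. The table is tiny compared with the records, but no station can fill in a single entry on its own, because each entry counts coincidences between stations. The safe solution is to collect all records, compressed as far as their correlation allows. Can the stations get away with less?

We model the readings as $L$ correlated memoryless sequences, each observed by its own encoder. The table is their joint type, and the decoder must find it exactly with probability tending to one. Collecting all records corresponds to Slepian--Wolf coding \cite{SW73,Cover75}. In 1981, Ahlswede and Csisz\'ar \cite{AC81} proved that nothing better is possible when there are two sources with a positive joint pmf and one of them is available at the decoder. Their theorem leaves open the case in which both sources are encoded. There it gives $R_1\ge H(X|Y)$ and $R_2\ge H(Y|X)$, but not the third Slepian--Wolf constraint $R_1+R_2\ge H(X,Y)$. The third constraint is known to fail for some sources, because for binary data the joint type can be read off from the modulo-two sum and the marginal types, and the sum can be cheaper than the data \cite{KM79}. To our knowledge, it has not been known for which sources the constraint holds, even for two binary sources.

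We show that it holds only in the trivial case. Any dependence between two sources, however weak and however unstructured, makes their joint type strictly cheaper than the sources themselves.

Our approach resembles the caching model of Wang, Lim, and Gastpar \cite{WLG16}, which computes a function in two stages. A \emph{cache} $V$ is formed from the data without knowledge of the request $Y$. An \emph{update} then supplies only what is still missing about the function, and by coding across many independent blocks its rate is brought down to $H(f|V,Y)$. Our codes have a similar division of labor. Each terminal caches its readings with some of the time stamps removed, which takes fewer bits than the readings do. What is then missing is the alignment of the caches relative to one another, and this is the update. Dependence makes the alignment partly predictable from the caches, so the update costs less than the caches have saved. The absolute time stamps are never sent. Unlike in \cite{WLG16}, no encoder here sees all the data. The update must therefore either be made unnecessary or be assembled from linear hashes, and we develop both options.

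\subsection{Related Works}
The theorem of \cite{AC81} was given a short proof by El Gamal \cite{ElGamal83}. Kuzuoka and Watanabe extended it to sources with memory \cite{KW15} and to sources without full support \cite{KW17}. For two encoders, they showed in \cite{KW15} that the Slepian--Wolf region is optimal for totally sensitive functions, and they observed that the joint type is not such a function. Our outer bound uses their argument.

For symbol-wise functions, Han and Kobayashi \cite{HK87} identified the functions of two sources for which the Slepian--Wolf region is optimal under every positive pmf; see \cite{Watanabe20} for more terminals. Deciding optimality for a \emph{given} source is a finer question. For the binary modulo-two sum, it was studied by Nair and Wang \cite{NW20} and by Tsujino and Watanabe \cite{TW26}. Any gain for that sum carries over to the joint type. However, there are dependent binary sources for which the sum admits no gain at all (see Example \ref{ex:binary}), so that route cannot lead to our result.

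Our codes borrow three known ingredients.
\begin{enumerate}
\item A multiset takes fewer bits than a sequence; see Varshney and Goyal \cite{VG06}.
\item Two shuffled databases with correlated entries can be realigned. Cullina, Mittal, and Kiyavash \cite{CMK18} found the threshold for exact alignment in terms of a quantity they call cycle mutual information. Lemma \ref{lem:align} extends the achievability part of their result to $L$ databases.
\item Binning of local descriptions can be combined with the linear codes of K\"orner and Marton \cite{KM79}, as proposed by Ahlswede and Han \cite{AH83}.
\end{enumerate}
What is new is to discard the time order on purpose, which turns these tools into a rate saving for every source that does not split.

\subsection{Summary of Results}
For any number of terminals, we prove the following.
\begin{itemize}[leftmargin=*]
\item Theorem \ref{thm:main} shows that the Slepian--Wolf region is optimal for the joint type if and only if the source splits into two independent groups. Full support is not assumed.
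\item Theorem \ref{thm:sort} gives a single-letter achievable region.
\item Theorem \ref{thm:weak} shows that, for weakly dependent sources, the optimal saving in sum rate equals the secret-key capacity to first order.
\end{itemize}
For two terminals, we add two sharper statements.
\begin{itemize}[leftmargin=*]
\item Theorem \ref{thm:neck} and Corollary \ref{col:quad} determine the optimal sum rate up to $O(I(X;Y)^2)$.
\item Corollary \ref{col:additive} decides the optimality of the Slepian--Wolf region for every additive function and every positive source.
\end{itemize}
We do not determine the exact rate region for a general dependent source.

Section \ref{sec:problem} defines the problem, and Section \ref{sec:general} establishes the dichotomy. Section \ref{sec:across} introduces the second code and applies it to weakly dependent sources. Section \ref{sec:additive} treats additive functions, and Section \ref{sec:conclusion} concludes. The longer proofs are collected in the appendices.

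\subsection{Notations}
We write $[n]:=\{1,\dots,n\}$. For $B\subseteq[L]$, we let $B^c:=[L]\setminus B$, $X_B:=(X_\ell:\ell\in B)$, and $R(B):=\sum_{\ell\in B}R_\ell$. A \emph{cut} is a set $B$ with $\emptyset\ne B\ne[L]$. Superscripts indicate sequences, as in $X_B^n$. Entropies and rates are measured in bits.

%-----------------------------------------------------------------------------
\section{Problem Statement} \label{sec:problem}
Let $L\ge2$, and let $X_{[L]}=(X_1,\dots,X_L)$ have pmf $p$ on a finite set $\cX=\cX_1\times\dots\times\cX_L$. We assume that $|\cX_\ell|\ge2$ and that every letter of $\cX_\ell$ has positive marginal probability. The source is \emph{positive} if $p(x)>0$ for all $x\in\cX$. It \emph{splits} if $X_B$ and $X_{B^c}$ are independent for some cut $B$. When $L=2$, we write $(X,Y)$ for $(X_1,X_2)$.

The source emits $n$ independent copies of $X_{[L]}$. A code for a function $F_n$ on $\cX^n$ consists of
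\begin{itemize}
\item $L$ encoders, where Encoder $\ell$ maps $X_\ell^n$ to a message $M_\ell\in\mathcal{M}_\ell$;
\item one decoder, which maps $(M_1,\dots,M_L)$ to an estimate of $F_n(X_{[L]}^n)$.
\end{itemize}
A rate tuple $\mathbf{R}=(R_1,\dots,R_L)$ is achievable for $F=(F_n)$ if there are codes, one for each $n$, whose error probability tends to zero and which satisfy $\limsup_n\frac1n\log|\mathcal{M}_\ell|\le R_\ell$ for all $\ell$. The closure of the set of achievable tuples is denoted by $\mathcal{R}^\star(F)$. By the Slepian--Wolf theorem, it contains
\begin{equation*}
\RSW:=\{\mathbf{R}: R(B)\ge H(X_B|X_{B^c}) \text{ for all nonempty } B\subseteq[L]\}.
\end{equation*}

We consider three nested classes of functions.
\begin{enumerate}[leftmargin=*]
\item $F$ is \emph{symmetric} if $F_n$ is unchanged when the same permutation of $[n]$ is applied to all $L$ sequences.
\item $F$ is \emph{additive} if $F_n(x^n)=\sum_{t=1}^n g(x_t)$ for a map $g$ from $\cX$ to an abelian group.
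\item The \emph{joint type} is the additive function for which $g(x)$ is the unit vector of $x$ in $\mathbb{Z}^{\cX}$. Its optimal rate region is denoted by $\Rtype$.
\end{enumerate}
A symmetric function depends on the data only through the joint type, so $\Rtype\subseteq\mathcal{R}^\star(F)$ for every symmetric $F$. Finally, we define the \emph{gain}
\begin{equation*}
G(p):=H(X_{[L]})-\min\{R([L]):\mathbf{R}\in\Rtype\}.
\end{equation*}

%-----------------------------------------------------------------------------
\section{The General Case} \label{sec:general}
Our main result is the following dichotomy.

\begin{theorem} \label{thm:main}
We have $\Rtype=\RSW$ if and only if the source splits. If it does not split, then $G(p)>0$, and every symmetric function can be computed at a sum rate strictly below $H(X_{[L]})$.
\end{theorem}

We prove Theorem \ref{thm:main} at the end of this section, after giving an outer bound and an inner bound.

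\subsection{The Other Terminals as Requests}
Fix a cut $B$, and regard the letters observed by the terminals in $B^c$ as requests in the sense of \cite{WLG16}. The messages $M_B$ are formed without knowledge of the requests, and so they must serve every request that has a fair chance of occurring. The next lemma, which is essentially the argument of \cite{AC81,ElGamal83,KW17}, makes this precise. Appendix \ref{app:request} contains the proof.

\begin{lemma} \label{lem:request}
Let $F$ be additive and let $B$ be a cut. Write $x=(u,y)$ with $u\in\cX_B$ and $y\in\cX_{B^c}$. Suppose that there are $\theta>0$ and $\cY_0\subseteq\cX_{B^c}$ such that
\begin{enumerate}
\item $p(y|u)\ge\theta$ for all $y\in\cY_0$ and all $u$ with $p(u)>0$, and
\item the differences $g(u,y)-g(u,y')$ with $y,y'\in\cY_0$ determine $u$.
\end{enumerate}
Then every sequence of codes with vanishing error probability satisfies
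\begin{equation*}
H(X_B^n|M_B,X_{B^c}^n)=o(n).
\end{equation*}
In particular, $R(B)\ge H(X_B|X_{B^c})$ for all $\mathbf{R}\in\mathcal{R}^\star(F)$.
\end{lemma}

For the joint type, the second condition holds whenever $|\cY_0|\ge2$. For a partition $\cP$ of $[L]$ into at least two parts, denote the total correlation of the parts by
\begin{equation*}
I_\cP:=\sum_{D\in\cP}H(X_D)-H(X_{[L]}),
\end{equation*}
and let
\begin{equation*}
C(p):=\min_{\cP}\frac{I_\cP}{|\cP|-1}.
\end{equation*}
This is the secret-key capacity of the source \cite{CN04,CZ10}, although we use only the formula. For $L=2$, it equals $I(X;Y)$.

\begin{proposition} \label{prop:outer}
If the source is positive, then every $\mathbf{R}\in\Rtype$ satisfies $R(B)\ge H(X_B|X_{B^c})$ for all cuts $B$, and $G(p)\le C(p)$.
\end{proposition}
\begin{IEEEproof}
The first claim is Lemma \ref{lem:request} with $\cY_0=\cX_{B^c}$. Applying it to $B=D^c$ and summing over $D\in\cP$ gives
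\begin{equation*}
(|\cP|-1)R([L])\ge|\cP|H(X_{[L]})-\sum_{D\in\cP}H(X_D)=(|\cP|-1)H(X_{[L]})-I_\cP,
\end{equation*}
which is the second claim.
\end{IEEEproof}

\subsection{Caching Multisets}
For a cut $B$, let $A_B$ be the matrix with entries $\sqrt{p(u,y)}$, where $u\in\cX_B$ and $y\in\cX_{B^c}$. Define
\begin{equation*}
\beta_B:=\operatorname{tr}\big((A_BA_B^{\sf T})^2\big)=\sum_{u,u'}\Big(\sum_y\sqrt{p(u,y)p(u',y)}\Big)^2
\end{equation*}
and
\begin{equation*}
\gamma(p):=\frac{1}{2(L-1)}\min_{B}\log\frac1{\beta_B},
\end{equation*}
where the minimum is over all cuts. Note that $\beta_B=\beta_{B^c}$. The squared singular values of $A_B$ sum to one. Hence $\beta_B\le1$, with equality exactly when $A_B$ has rank one, that is, when $X_B$ and $X_{B^c}$ are independent. It follows that $\gamma(p)>0$ if and only if the source does not split. For $L=2$, $\log(1/\beta_{\{1\}})$ is the cycle mutual information of \cite{CMK18}.

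\begin{theorem} \label{thm:sort}
Let $0\le s\le\gamma(p)$. Then $\Rtype$ contains every $\mathbf{R}$ such that
\begin{equation} \label{eq:sort}
R(B)\ge H(X_B|X_{B^c})+(L-|B|-1)s \quad\text{for all nonempty } B\subseteq[L].
\end{equation}
\end{theorem}

For two terminals, the region reads
\begin{equation*}
R_1\ge H(X|Y),\qquad R_2\ge H(Y|X),\qquad R_1+R_2\ge H(X,Y)-\gamma(p).
\end{equation*}
The code is simple to describe. Each terminal cuts its sequence into $k\approx2^{ms}$ blocks of length $m$ and keeps only the multiset of its blocks. The decoder pairs the blocks up again by maximum likelihood, and for $s<\gamma(p)$ it makes no mistake with high probability, so no update is needed. It never learns the common order of the blocks, which is worth $\log k!\approx kms$ bits. Binning the multisets converts this ignorance into rate. The details are in Appendix \ref{app:sort}.

\subsection{Proof of Theorem \ref{thm:main}}
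Suppose first that $X_B$ and $X_{B^c}$ are independent for a cut $B$. Since $X_{B^c}$ takes at least two values with positive probability, Lemma \ref{lem:request} applies with $\cY_0$ equal to its support. By independence,
\begin{equation*}
H(X_B^n|M_B)=H(X_B^n|M_B,X_{B^c}^n)=o(n).
\end{equation*}
The same holds for $B^c$, and therefore $H(X_{[L]}^n|M_{[L]})=o(n)$. For every nonempty $D\subseteq[L]$, we then have
\begin{equation*}
H(M_D)\ge I(X_D^n;M_D|X_{D^c}^n)\ge nH(X_D|X_{D^c})-H(X_{[L]}^n|M_{[L]}),
\end{equation*}
which shows that $\Rtype=\RSW$.

Now suppose that the source does not split. For each ordering of the terminals, form the tuple whose $\ell$-th entry is the entropy of $X_\ell$ given its predecessors. This tuple lies in $\RSW$ and has sum $H(X_{[L]})$. If the terminals of a cut $B$ come first, then it satisfies $R(B)=H(X_B)>H(X_B|X_{B^c})$. Hence the average $\mathbf{R}^0$ over all orderings has sum $H(X_{[L]})$, and there is a $\Delta>0$ such that $R^0(B)\ge H(X_B|X_{B^c})+\Delta$ for all cuts $B$. Let $s:=\min\{\gamma(p),\Delta/L\}>0$. The tuple $\mathbf{R}^0-(s,0,\dots,0)$ satisfies \eqref{eq:sort}, and its sum is $H(X_{[L]})-s$. \hfill$\blacksquare$

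%-----------------------------------------------------------------------------
\section{Coding across Blocks} \label{sec:across}
The code of Theorem \ref{thm:sort} must realign every block correctly, which is demanding when the dependence is weak. We now hide less of the order, namely one cyclic shift per block. The shifts form an abelian group, so whatever the decoder cannot infer about them can be supplied by an update that is coded across blocks.

Let $b$ be a prime, and let $S$ be the cyclic shift on sequences of length $b$. The orbit of $X_\ell^b$ under $S$ is its \emph{necklace}, denoted by $N_\ell$. Fix a representative $r(\nu)$ of each necklace $\nu$, and define $U_\ell\in\mathbb{Z}_b$ by $X_\ell^b=S^{U_\ell}r(N_\ell)$. Since $b$ is prime, $U_\ell$ is unique unless $X_\ell^b$ is constant, in which case we set $U_\ell=0$. The cache and the update are, respectively,
\begin{equation*}
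N:=(N_1,\dots,N_L)\qquad\text{and}\qquad Z:=(U_2-U_1,\dots,U_L-U_1).
\end{equation*}

\begin{lemma} \label{lem:seq}
The region $\Rtype$ contains every $\mathbf{R}$ such that
\begin{equation*}
bR(B)\ge H(N_B|N_{B^c})+|B|\,H(Z|N)\quad\text{for all nonempty } B\subseteq[L].
\end{equation*}
In particular, the sum rate $\frac1b\big(H(N)+L\,H(Z|N)\big)$ is achievable.
\end{lemma}
\begin{IEEEproof}
We have $S^{-U_1}X_\ell^b=S^{U_\ell-U_1}r(N_\ell)$ for all $\ell$. Thus $(N,Z)$ determines the block up to a common shift, and hence its joint type. It suffices to convey $(N,Z)$ for every block, with fewer than $b$ leftover letters sent uncoded.

We do so as in \cite{AH83}. The necklaces are independent and identically distributed across blocks, and they are sent by Slepian--Wolf coding. In addition, every encoder applies the same matrix over $\mathbb{Z}_b$ to its sequence of offsets $U_\ell$, producing slightly more than $H(Z|N)$ bits per block. By subtraction, the decoder obtains the image of the sequence of differences $U_\ell-U_1$ under this matrix. A uniformly random matrix recovers a memoryless source with decoder side information at any rate above the conditional entropy \cite{Csiszar82}. Since $H(U_\ell-U_1|N)\le H(Z|N)$, some matrix works for all $\ell$ at once.
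\end{IEEEproof}

\subsection{Two Terminals}
For $L=2$, the region of Lemma \ref{lem:seq} takes a transparent form. Define
\begin{equation*}
e_X:=\frac{\log b}{b}\sum_x p(x)^b,\qquad e_Y:=\frac{\log b}{b}\sum_y p(y)^b,
\end{equation*}
which are exponentially small in $b$.

\begin{theorem} \label{thm:neck}
For every prime $b$, the region $\Rtype$ contains all pairs $(R_1,R_2)$ such that
\begin{align*}
R_1&\ge H(X|Y)+e_X,\\
R_2&\ge H(Y|X)+e_Y,\\
R_1+R_2&\ge H(X|Y)+H(Y|X)+\tfrac1b I(N_1;N_2)+e_X+e_Y.
\end{align*}
Moreover, with $\kappa:=\sum_{x,y}\frac{p(x,y)^2}{p(x)p(y)}-1$,
\begin{equation} \label{eq:neckMI}
I(N_1;N_2)\le\log\Big(1+\frac{(1+\kappa)^b-1}{b}+\kappa^b\Big).
\end{equation}
\end{theorem}

Slepian--Wolf coding exceeds $H(X|Y)+H(Y|X)$ by the mutual information between the sequences. Theorem \ref{thm:neck} replaces this by the mutual information between their necklaces, which can be far smaller. The theorem and the following corollary are proved in Appendix \ref{app:neck}.

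\begin{corollary} \label{col:quad}
Let $a<1$ be the largest marginal probability of $X$ or $Y$. If $0<\kappa\le\frac12$, then
\begin{equation} \label{eq:quad}
G(p)\ge I(X;Y)-11\kappa^2-2a^{1/\kappa-1}.
\end{equation}
Consequently, among sources with $p(x,y)\ge\theta>0$ for all $(x,y)$, the optimal sum rate is
\begin{equation*}
H(X|Y)+H(Y|X)+O\big(I(X;Y)^2\big),
\end{equation*}
where the implied constant depends only on $\theta$.
\end{corollary}

\subsection{Weakly Dependent Sources}
For any number of terminals, the same code meets the bound of Proposition \ref{prop:outer} to first order.

\begin{theorem} \label{thm:weak}
Let $p_0$ be a positive pmf under which $X_1,\dots,X_L$ are independent. Let $h:\cX\to\mathbb{R}$ sum to zero, and let $p_\epsilon:=p_0+\epsilon h$. Then there is a $c\ge0$ such that, as $\epsilon\to0$,
\begin{equation*}
C(p_\epsilon)=c\,\epsilon^2+o(\epsilon^2)\qquad\text{and}\qquad G(p_\epsilon)=c\,\epsilon^2+o(\epsilon^2).
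\end{equation*}
\end{theorem}

The proof, given in Appendix \ref{app:weak}, takes $(\log b)/b$ just below $C(p_\epsilon)$. There are fewer than $b^{|\cP|-1}$ wrong alignments that separate the terminals according to a partition $\cP$, and a block supplies about $bI_\cP$ bits of evidence against each of them. This is how the formula for the secret-key capacity arises.

%-----------------------------------------------------------------------------
\section{Additive Functions of Two Sources} \label{sec:additive}
For two terminals, the dichotomy extends to all additive functions. We view $g(x,y)$ as a matrix with rows indexed by $x$.

\begin{corollary} \label{col:additive}
Let $L=2$, let the source be positive, and let $F$ be additive. Then $\mathcal{R}^\star(F)=\RSW$ if and only if
\begin{enumerate}
\item $X$ and $Y$ are independent, and
\item no two rows of $g$, and no two columns of $g$, differ by a constant.
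\end{enumerate}
\end{corollary}
\begin{IEEEproof}
If the first condition fails, then Theorem \ref{thm:main} applies. If rows $x$ and $x'$ differ by a constant, then Encoder 1 can replace every $x'$ by $x$ and report the number of replacements with $O(\log n)$ bits. By positivity, the replacement strictly lowers the joint entropy, so Slepian--Wolf coding of the modified source beats $\RSW$. Columns are handled in the same way. If both conditions hold, then Lemma \ref{lem:request} gives $R_1\ge H(X)$ and $R_2\ge H(Y)$, and these inequalities describe $\RSW$.
\end{IEEEproof}

The Hamming distance and the binary inner product modulo two both satisfy the second condition. For these functions, the Slepian--Wolf region is thus optimal exactly when the positive source $(X,Y)$ has independent components.

\begin{example} \label{ex:binary}
Let $p(0,0)=0.45$, $p(0,1)=0.05$, and $p(1,0)=p(1,1)=0.25$. Then $H(X,Y)\approx1.7345$ and $I(X;Y)\approx0.1468$.

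Computing the sequence $W^n$ with $W=X\oplus Y$ requires the sum rate $H(X,Y)$; see also \cite{NW20}. Indeed, Fano's inequality gives $H(X^n|M_1,Y^n)=o(n)$. The pairs $(X,Y)$ and $(X,W)$ have the same pmf, so $H(X^n|M_1,W^n)=o(n)$ as well. A decoder that learns $W^n$ is therefore left with equivocation $o(n)$ about both sources.

The Hamming weight of $W^n$ is strictly cheaper. Here $\beta_{\{1\}}=0.9$, and Theorem \ref{thm:sort} saves $0.076$ bits. Also $\kappa=4/21$, and Theorem \ref{thm:neck} with $b=13$ saves more than $0.087$ bits. Together with Lemma \ref{lem:request}, this places the optimal sum rate, for the Hamming distance and for the joint type alike, between $1.587$ and $1.648$.
\hfill$\lozenge$
\end{example}

%-----------------------------------------------------------------------------
\section{Conclusion} \label{sec:conclusion}
We have determined all discrete memoryless sources for which computing the joint type from separate encodings is as hard as reproducing the data: they are the sources that split into two independent groups. Every other source has a symmetry that the encoders can exploit, namely the order of its samples, and its dependence allows the decoder to realign descriptions from which part of that order has been removed. For positive sources, the resulting saving is at most the secret-key capacity, and it matches this bound to first order under weak dependence. Whether $G(p)=C(p)$ holds for all positive sources remains open.

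\appendices

%-----------------------------------------------------------------------------
\section{Proof of Lemma \ref{lem:request}} \label{app:request}
In this appendix, write $U:=X_B$ and $Y:=X_{B^c}$, and let $P_e$ be the error probability of the code. For $t\in[n]$ and $y\in\cY_0$, let $Y^n[t,y]$ denote $Y^n$ with its $t$-th letter overwritten by $y$. For every $(u^n,y^n)$ with $y_t=y$, the first condition gives
\begin{equation*}
\Prob\big(U^n=u^n,\,Y^n[t,y]=y^n\big)=p(u_t)\prod_{i\ne t}p(u_i,y_i)\le\frac1\theta\prod_{i=1}^np(u_i,y_i).
\end{equation*}
Hence the code errs on the input $(U^n,Y^n[t,y])$ with probability at most $P_e/\theta$.

On this input, the terminals in $B$ send $M_B$, whatever $y$ is, and the other terminals send functions of $Y^n[t,y]$. An observer of $(M_B,Y^n)$ can therefore compute the decoder's output for each $y\in\cY_0$. If all these outputs are correct, then their differences are $g(U_t,y)-g(U_t,y')$, which determine $U_t$. So the observer can guess $U_t$ with error probability at most $|\cY_0|P_e/\theta$. This bound tends to zero uniformly in $t$, and Fano's inequality yields
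\begin{equation*}
H(U^n|M_B,Y^n)\le\sum_{t=1}^nH(U_t|M_B,Y^n)=o(n).
\end{equation*}
Finally, $H(M_B)\ge I(U^n;M_B|Y^n)=nH(U|Y)-o(n)$.

%-----------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:sort}} \label{app:sort}
The case $s=0$ is the Slepian--Wolf theorem. Since $\Rtype$ is closed, we may assume that $0<s<\gamma:=\gamma(p)$ and that all inequalities in \eqref{eq:sort} are strict.

For $m\ge1$, let $k:=\lceil2^{ms}\rceil$ and $n_m:=km$. A \emph{frame} consists of $n_m$ source letters, arranged as an array $\mathbf{X}=(\mathbf{X}_{\ell,j}:\ell\in[L],\,j\in[k])$ of blocks $\mathbf{X}_{\ell,j}\in\cX_\ell^m$. Let $P$ be the pmf of a frame. The cache of Terminal $\ell$ is the multiset $T_\ell$ of its $k$ blocks.

\emph{(Alignment.)} Let $\pi=(\pi_1,\dots,\pi_L)$ be a tuple of permutations of $[k]$ in which $\pi_1$ is the identity, and let $\mathbf{X}^\pi$ be the array with entries $\mathbf{X}_{\ell,\pi_\ell(j)}$. Call $\pi$ \emph{nontrivial} if some $\pi_\ell$ is not the identity. Let $\mathcal{E}$ be the event that $P(\mathbf{X}^\pi)\ge P(\mathbf{X})$ for some nontrivial $\pi$.

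Given $T_1,\dots,T_L$, the decoder selects a most probable array with these multisets and outputs its joint type. Every such array equals some $\mathbf{X}^\pi$ up to a common permutation of the indices $j$, which changes neither the probability nor the joint type. The output is therefore correct outside $\mathcal{E}$.

\begin{lemma} \label{lem:align}
There is a $\zeta>0$ such that $\Prob(\mathcal{E})\le2^{-\zeta m}$ for all large $m$.
\end{lemma}
\begin{IEEEproof}
For each $\pi$, the Bhattacharyya bound and the independence of the $m$ coordinates of the blocks give
\begin{equation*}
\Prob\big(P(\mathbf{X}^\pi)\ge P(\mathbf{X})\big)\le\sum_{\mathbf{x}}\sqrt{P(\mathbf{x})P(\mathbf{x}^\pi)}=w(\pi)^m,
\end{equation*}
where
\begin{equation*}
w(\pi):=\sum\ \prod_{j=1}^k\sqrt{p(x_{1,j},\dots,x_{L,j})\;p(x_{1,\pi_1(j)},\dots,x_{L,\pi_L(j)})}
\end{equation*}
and the sum runs over all arrays of single letters $x_{\ell,j}\in\cX_\ell$.

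Let $B_j:=\{\ell:\pi_\ell(j)=j\}$, which contains $1$, and let $J:=\{j:B_j\ne[L]\}$. If $\ell\in B_j$, then the variable $x_{\ell,j}$ occurs only in the $j$-th factor. Summing over these variables turns the $j$-th factor into $1$ if $j\notin J$, and otherwise into
\begin{equation*}
\phi_j(u,u'):=\sum_{v\in\cX_{B_j}}\sqrt{p(v,u)\,p(v,u')},
\end{equation*}
where $u=(x_{\ell,j})_{\ell\notin B_j}$ and $u'=(x_{\ell,\pi_\ell(j)})_{\ell\notin B_j}$. The Euclidean norm of $\phi_j$ satisfies $\|\phi_j\|^2=\beta_{B_j^c}\le2^{-2(L-1)\gamma}$.

Each remaining variable $x_{\ell,j}$ occurs in exactly two distinct factors, namely $\phi_j$ and $\phi_{\pi_\ell^{-1}(j)}$. For such a sum of products,
\begin{equation*}
\sum\prod_{j\in J}\phi_j\le\prod_{j\in J}\|\phi_j\|.
\end{equation*}
This is a case of Finner's inequality \cite{Finner92}. To verify it, multiply two factors and sum over the variables they share. By the Cauchy--Schwarz inequality, the norm of the new factor is at most the product of the two norms. Every surviving variable still occurs in exactly two distinct factors, so the step can be repeated until a single number is left. We conclude that $w(\pi)\le2^{-(L-1)\gamma|J|}$.

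Every $\pi_\ell$ fixes the indices outside $J$ and thus permutes $J$. The number of tuples $\pi$ with $|J|=t$ is therefore at most $\binom kt(t!)^{L-1}\le k^{(L-1)t}$. Hence
\begin{equation*}
\Prob(\mathcal{E})\le\sum_{t\ge1}\big(k\,2^{-m\gamma}\big)^{(L-1)t},
\end{equation*}
and $k\,2^{-m\gamma}\le2^{1-m(\gamma-s)}$ decays exponentially.
\end{IEEEproof}

\emph{(Entropy of the caches.)} Let $T$ be the multiset of the $k$ joint blocks $(\mathbf{X}_{1,j},\dots,\mathbf{X}_{L,j})$. It determines $T_{[L]}$. If two joint blocks coincide, then transposing them at Terminal 2 alone leaves the array unchanged, so $\mathcal{E}$ occurs. If they are all distinct, then $\mathbf{X}$ given $T$ is uniform over $k!$ orderings. Thus
\begin{equation*}
H(T_{[L]})\le H(T)\le n_mH(X_{[L]})-(1-\Prob(\mathcal{E}))\log k!.
\end{equation*}
On the other hand, each multiset has at most $k!$ orderings, so that
\begin{equation*}
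H(T_{B^c})\ge n_mH(X_{B^c})-|B^c|\log k!.
\end{equation*}
Since $(\log k!)/n_m\to s$, subtraction gives
\begin{equation*}
\tfrac1{n_m}H(T_B|T_{B^c})\le H(X_B|X_{B^c})+(L-|B|-1)s+o(1)
\end{equation*}
for all nonempty $B\subseteq[L]$. Consequently, there is a $\delta>0$ such that, for all large $m$ and all such $B$,
\begin{equation} \label{eq:slack}
H(T_B|T_{B^c})\le n_m(R(B)-2\delta).
\end{equation}

\emph{(Binning.)} Given the total length $n$, let $m$ be the largest integer with $mn_m\le n$, and use $K:=\lfloor n/n_m\rfloor$ frames. The ratio $n_{m+1}/n_m$ is bounded, so $m\le K=O(m)$. The leftover letters number at most $n/m=o(n)$ and are sent uncoded.

Encoder $\ell$ assigns its $K$ multisets to one of $\lceil2^{Kn_mR_\ell}\rceil$ bins, uniformly at random. Let $\imath_B:=-\log P(T_B|T_{B^c})$. The decoder looks for the unique candidate in the received bins for which the sum of $\imath_B$ over the frames is at most $Kn_m(R(B)-\delta)$ for every nonempty $B$.

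We have $0\le\imath_B\le n_m\log(1/p_{\min})$, where $p_{\min}$ is the smallest nonzero value of $p$. By \eqref{eq:slack} and Chebyshev's inequality, the true multisets fail the test with probability $O(1/K)$. At most $2^{Kn_m(R(B)-\delta)}$ candidates that pass the test differ from the truth exactly at the terminals in $B$. Each of them falls into the received bins with probability at most $2^{-Kn_mR(B)}$. Hence some choice of bins recovers all the multisets with probability tending to one.

The decoder then aligns each frame and adds up the joint types. By Lemma \ref{lem:align}, the probability that $\mathcal{E}$ occurs in any frame is at most $K2^{-\zeta m}$, which tends to zero.

%-----------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:neck} and Corollary \ref{col:quad}} \label{app:neck}
\emph{(Rate region.)} Let $c_X:=\sum_xp(x)^b$ and $c_Y:=\sum_yp(y)^b$ be the probabilities that $X^b$ and $Y^b$ are constant, and let $\bar c$ be the probability that neither is constant. If neither is constant, then $(X^b,Y^b)$ given $(N,Z)$ is uniform over $b$ common shifts. Otherwise one of the offsets is zero, and $(N,Z)$ determines the block. Hence
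\begin{align*}
H(N,Z)&=bH(X,Y)-\bar c\log b,\\
H(N_2)&=bH(Y)-(1-c_Y)\log b.
\end{align*}
The difference $1-c_Y-\bar c$ is the probability that $X^b$ is constant and $Y^b$ is not, so it is at most $c_X$. Therefore
\begin{equation*}
H(N_1|N_2)+H(Z|N)=H(N,Z)-H(N_2)\le b\big(H(X|Y)+e_X\big).
\end{equation*}
In the same way, $H(N_2|N_1)+H(Z|N)\le b(H(Y|X)+e_Y)$. The two left-hand sides and $I(N_1;N_2)$ add up to $H(N)+2H(Z|N)$. The claimed region now follows from Lemma \ref{lem:seq}.

\emph{(Mutual information of the necklaces.)} Let $q(x,y):=p(x)p(y)$ and $\lambda:=p/q$. For $\sigma\in\mathbb{Z}_b$, define
\begin{equation*}
\Lambda_\sigma:=\prod_{t\in\mathbb{Z}_b}\lambda(X_t,Y_{t+\sigma}).
\end{equation*}
The likelihood ratio of $(N_1,N_2)$ under $p$ relative to $q$ is $\Ex_q[\Lambda_0|N_1,N_2]$. Under $q$, the two blocks are independent and each is uniform on its necklace, so this ratio equals $\frac1b\sum_\sigma\Lambda_\sigma$. By Jensen's inequality,
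\begin{equation} \label{eq:jensen}
I(N_1;N_2)\le\log\Big(\frac1b\sum_\sigma\Ex_p[\Lambda_\sigma]\Big).
\end{equation}
The term $\sigma=0$ equals $(1+\kappa)^b$. For the others, let $A$ be the matrix with entries $p(x,y)/\sqrt{p(x)p(y)}$. Its singular values are $1,\rho_1,\rho_2,\dots$, with $\sum_i\rho_i^2=\kappa$. Since $b$ is prime, the map $t\mapsto t+\sigma$ is a single cycle for $\sigma\ne0$, and so
\begin{align*}
\Ex_p[\Lambda_\sigma]&=\sum_{x^b,y^b}\prod_tA(x_t,y_t)A(x_t,y_{t+\sigma})\\
&=\operatorname{tr}\big((A^{\sf T}A)^b\big)=1+\sum_i\rho_i^{2b}\le1+\kappa^b.
\end{align*}
Substituting into \eqref{eq:jensen} proves \eqref{eq:neckMI}.

\emph{(Corollary \ref{col:quad}.)} By Bertrand's postulate, there is a prime $b$ with $1/\kappa\le b\le2/\kappa$. Then $(1+\kappa)^b\le e^2$ and $\kappa^b\le2^{-b}\le1/b$, so \eqref{eq:neckMI} gives
\begin{equation*}
\frac1bI(N_1;N_2)\le\frac1b\log\Big(1+\frac{e^2}{b}\Big)\le\frac{e^2\log e}{b^2}\le11\kappa^2.
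\end{equation*}
Also, $e_X$ and $e_Y$ are at most $a^{b-1}\le a^{1/\kappa-1}$. This proves \eqref{eq:quad}.

If $p\ge\theta$, then $a\le1-\theta$, and Pinsker's inequality gives
\begin{equation*}
\kappa\le\theta^{-2}\|p-q\|_1^2\le2\theta^{-2}I(X;Y).
\end{equation*}
Thus $G(p)\ge I(X;Y)-O(I(X;Y)^2)$ when $0<\kappa\le\frac12$. For $\kappa=0$ there is nothing to prove. For $\kappa>\frac12$, we have $I(X;Y)>\theta^2/4$, and the same estimate follows from $G(p)\ge0$. Proposition \ref{prop:outer} supplies the matching bound $G(p)\le I(X;Y)$.

%-----------------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:weak}} \label{app:weak}
Throughout, $p=p_\epsilon$, and $\cP$ ranges over the partitions of $[L]$ into at least two parts. Let
\begin{equation*}
q_\cP(x):=\prod_{D\in\cP}p(x_D),\qquad \lambda_\cP:=p/q_\cP.
\end{equation*}
Since $p_0$ is a positive product pmf, there is a constant $K_0$ such that $|\lambda_\cP-1|\le K_0|\epsilon|$ for small $\epsilon$. Each $I_\cP$ is a smooth nonnegative function of $\epsilon$ that vanishes at zero. It follows that $C(p)=c\,\epsilon^2+O(|\epsilon|^3)$ for some $c\ge0$. As $0\le G(p)\le C(p)$ by Proposition \ref{prop:outer}, it remains to bound $G(p)$ from below when $c>0$.

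Fix $\eta\in(0,1)$. The ratio of consecutive primes tends to one, so we can choose primes $b=b(\epsilon)\to\infty$ with
\begin{equation} \label{eq:b}
\frac{\log b}{b}=(1-\eta+o(1))\,c\,\epsilon^2.
\end{equation}
Then $b\epsilon^2=\Theta(\log b)$ and $b\epsilon^4\to0$. We will show that $Z$ can be guessed from $N$ with vanishing error probability.

\emph{(The test.)} For a block $\mathbf{x}\in\cX^b$, let $\Lambda_\cP(\mathbf{x}):=\prod_t\lambda_\cP(x_t)$, and define
\begin{equation*}
\mathcal{T}:=\big\{\mathbf{x}:\log\Lambda_\cP(\mathbf{x})\ge(|\cP|-1+\eta/2)\log b\ \text{ for all }\cP\big\}.
\end{equation*}
This set is invariant under common shifts. Given $N$, we look for the unique $(z_2,\dots,z_L)$ such that $\big(r(N_1),S^{z_2}r(N_2),\dots,S^{z_L}r(N_L)\big)\in\mathcal{T}$.

Let $\mathbf{X}$ be the source block. For $\sigma\in\mathbb{Z}_b^L$ with $\sigma_1=0$, let $\mathbf{X}^\sigma$ be the block with entries $X_{\ell,t+\sigma_\ell}$. The guess equals $Z$ unless $\mathbf{X}\notin\mathcal{T}$ or $\mathbf{X}^\sigma\in\mathcal{T}$ for some $\sigma\ne0$.

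\emph{(The true alignment.)} By \eqref{eq:b}, for small $\epsilon$ the mean of $\log\Lambda_\cP(\mathbf{X})$ satisfies
\begin{equation*}
bI_\cP\ge(|\cP|-1)\,b\,C(p)\ge(|\cP|-1+\eta)\log b.
\end{equation*}
Its variance is $O(b\epsilon^2)=O(\log b)$. Chebyshev's inequality gives $\Prob(\mathbf{X}\notin\mathcal{T})=O(1/\log b)$.

\emph{(Wrong alignments.)} Fix $\sigma\ne0$. Let $\cP$ be the partition of the terminals according to the value of $\sigma_\ell$, and let $\sigma_D$ be the common value on the part $D$. We claim that, uniformly in $\sigma$,
\begin{equation} \label{eq:second}
\Ex_p[\Lambda_\cP(\mathbf{X}^\sigma)]=\Ex_{q_\cP}\big[\Lambda_\cP(\mathbf{X})\Lambda_\cP(\mathbf{X}^\sigma)\big]\le\exp\big(O(b\epsilon^4)\big).
\end{equation}

Under $q_\cP$, the variables $X_{D,t}$ with $D\in\cP$ and $t\in\mathbb{Z}_b$ are independent. The product in \eqref{eq:second} consists of $2b$ factors $1+\varphi_v$, where $\varphi_v$ is the function $\lambda_\cP-1$ evaluated at one variable from each part. Each variable occurs in one factor of $\Lambda_\cP(\mathbf{X})$ and in one factor of $\Lambda_\cP(\mathbf{X}^\sigma)$. Regard the factors as vertices and the variables as edges. The resulting graph is bipartite and has degree at most $L$. It has no parallel edges, because the values $\sigma_D$ are distinct.

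Expanding the product gives the sum of $\Ex\prod_{v\in J}\varphi_v$ over all vertex sets $J$. The pmfs $p$ and $q_\cP$ have the same marginal on each part, so $\varphi_v$ has mean zero even when one of its variables is held fixed. The term for $J$ therefore vanishes if some vertex of $J$ has at most one neighbor in $J$. In every surviving term, each connected component of $J$ contains a cycle and hence has at least four vertices. Such a term is at most $(K_0|\epsilon|)^{|J|}$ in absolute value.

A connected set of $j$ vertices is traced out by a walk of length $2(j-1)$ around a spanning tree, so there are at most $2bL^{2j}$ such sets. With $J'$ ranging over the connected sets of at least four vertices, the whole sum is at most
\begin{equation*}
\prod_{J'}\big(1+(K_0|\epsilon|)^{|J'|}\big)\le\exp\Big(2b\sum_{j\ge4}(L^2K_0|\epsilon|)^j\Big),
\end{equation*}
which proves \eqref{eq:second}.

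By Markov's inequality, $\Prob(\mathbf{X}^\sigma\in\mathcal{T})\le(1+o(1))\,b^{-(|\cP|-1)-\eta/2}$. At most $b^{|\cP|-1}$ tuples $\sigma$ induce a given partition $\cP$. The probability that some wrong alignment passes the test is thus $O(b^{-\eta/2})$.

\emph{(The rate.)} Since $Z$ takes at most $b^{L-1}$ values, Fano's inequality now gives $H(Z|N)=o(\log b)$. Furthermore, $N$ is a function of the orbit of $\mathbf{X}$ under common shifts. This orbit has $b$ equally likely elements unless $\mathbf{X}$ is constant, an event of probability $\sum_xp(x)^b=o(1)$. Hence
\begin{equation*}
H(N)\le bH(X_{[L]})-(1-o(1))\log b.
\end{equation*}
Lemma \ref{lem:seq} and \eqref{eq:b} yield
\begin{equation*}
G(p)\ge H(X_{[L]})-\frac{H(N)+L\,H(Z|N)}{b}\ge(1-\eta-o(1))\,c\,\epsilon^2.
\end{equation*}
Letting $\eta\to0$ completes the proof.

\end{document}
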